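\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{satz}{Theorem}[section]
\newtheorem{kor}[satz]{Corollary}
\newtheorem{lem}[satz]{Lemma}
\newtheorem{pro}[satz]{Proposition}

\newcommand{\oo}{{\mathfrak o}}
\newcommand{\kb}{\overline{k}}
\newcommand{\Fq}{{\mathbb F}_q}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Mat}{{\rm Mat}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\fin}{\hfill$\Box$\par\bigskip}

\begin{document}

\begin{center}
{\bf Invariant norms on locally unitary principal series representations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
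Let $G$ be a split reductive group over a local field $F$ with residue field
$\Fq$ of characteristic $p$, and let $V$ be a smooth principal series
representation of $G$ over a finite extension of ${\mathbb Q}_p$. If $F$ has
characteristic $p$ and $V$ is tamely ramified or irreducible, we show that the
known necessary condition for the existence of a $G$-invariant norm on $V$ is
sufficient. In the tamely ramified case, every Hecke stable lattice in the
pro-$p$-Iwahori invariants of $V$ is then the module of invariants of a
$G$-stable lattice in $V$. For $F$ of any characteristic we prove sufficiency
for the irreducible unramified principal series of $\GL_{d+1}(F)$, provided
that $p\ge d$ or $q\ge 2^{d-1}$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $F$ be a non-Archimedean local field whose residue field $\Fq$ has
characteristic $p$. Let $G$ be the group of $F$-points of a split connected
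reductive group, for example $G=\GL_{d+1}(F)$. Our coefficient field is a
finite extension $K$ of ${\mathbb Q}_p$, with valuation ring $\oo$ and residue
field $k$. A smooth representation of $G$ over $K$ is called {\it unitary} if
it carries a $G$-invariant norm.

Let $P=TN$ be a Borel subgroup, $\Theta:T\to K^{\times}$ a smooth character and
$V=\Ind_P^G\Theta$. If $V$ is unitary then $\Theta$ satisfies an integrality
condition, formula (\ref{expo}) below; see \cite{dat}, \cite{eme}. Following
Vign\'eras one expects the converse to hold. For irreducible $V$ and
$\GL_{d+1}$ over a $p$-adic field this is a case of the Breuil--Schneider
conjecture \cite{bs}. If $\Theta$ is tamely ramified, the condition says that
$V$ is {\it locally unitary}: the invariants $V^{I_0}$ under a pro-$p$-Iwahori
subgroup $I_0$ contain a lattice stable under the Hecke algebra $\cH(G,I_0)$
with coefficients in $\oo$. For $\GL_{d+1}(F)$, Grosse-Kl\"onne
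(\cite{gk}, Theorem 4.2) constructs explicit lattices $L_{\nabla}$ of this
kind. Whether $V$ itself is unitary is left open there for $d>1$.

The following cases are known. Vign\'eras \cite{vig} settled the tamely
ramified case for $d=1$; see also \cite{kds}. In the unramified case the
problem can be approached through the freeness of the universal module of the
spherical Hecke algebra. This was proved for ${\rm PGL}_3(F)$ by Bella\"\i che
and Otwinowska \cite{bo}. Grosse-Kl\"onne \cite{univ} treated groups with
connected center if the semisimple rank is $2$, or if $F={\mathbb Q}_p$ and the
Coxeter numbers are at most $p+1$. For $\GL_{d+1}(F)$ with $F$ of
characteristic zero and $p\nmid 2(d+1)$, patching \cite{six} yields norms on the
representations attached to generic potentially diagonalizable Galois
representations. This applies for $d=1$, for unramified $F$ in the
Fontaine--Laffaille range, and, by \cite{bll}, for $d=2$ and $p\ge5$; see also
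\cite{lllm} for sufficiently generic tame types over unramified $F$. A recent
discussion of the general problem is \cite{pyv}.

In this paper we answer the question of \cite{gk} completely when $F$ has
characteristic $p$. For every split $G$ and every $q$, {\it each locally
unitary tamely ramified principal series representation is unitary}. More
precisely (Theorem \ref{main}), {\it every} $\cH(G,I_0)$-stable lattice $L$ in
$V^{I_0}$, for example $L_{\nabla}$, generates an $\oo$-free $G$-stable lattice
$\Lambda$ in $V$, and $\Lambda^{I_0}=L$. Still in characteristic $p$, we then
allow wild ramification. Condition (\ref{expo}) implies that $V$ is unitary
whenever $V$ is irreducible, and for $\GL_{d+1}(F)$ it implies that all
irreducible subquotients of $V$ are unitary (Theorem \ref{wild}).

For $F$ of characteristic zero we prove less. For any $F$ we show that the
spherical universal module of ${\rm PGL}_{d+1}(F)$ is free over the Hecke
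algebra if $p\ge d$ or $q\ge2^{d-1}$ (Theorem \ref{free}). It follows that
(\ref{expo}) is sufficient for unramified $V$ generated by their spherical
vector (Corollary \ref{unram}). For $\GL_{d+1}$ and trivial algebraic
coefficients this removes the hypothesis $F={\mathbb Q}_p$ from \cite{univ}, as
was expected there. It puts no bound on the ramification of $F$, and for given
$d$ it excludes only finitely many $q$. In characteristic zero we do not settle
these remaining $q$, nor the case of ramified $\Theta$.

Our method in characteristic $p$ is to take coinvariants under a subgroup
$\Gamma$ of $G$ which is opposite to $I_0$ and consists of polynomials in the
inverse of a uniformizer. The finitely supported functions on
$\Gamma\backslash G/I_0$ form a free Hecke module of rank one. This is familiar
from the theory of automorphic forms on ${\mathbb P}^1$ (compare the Radon
transform in \cite{ny}). What matters here is that it holds without inverting
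$p$, so that it bounds matrix coefficients. For wild $\Theta$ we show that
coinvariants are non-zero by means of an Eisenstein series, regarded as a formal
power series as in \cite{har}. The proof of Theorem \ref{free} takes two ideas
from \cite{univ}: to filter the universal module by a distance function on an
apartment, and to test exactness on the cohomology of a unipotent group. We add
a reduction from ${\mathcal O}_F$ to $\Fq$. The resulting problem on a finite
group is solved for large $q$ by a theorem of Abels and Abramenko, and for
$p\ge d$ by a vanishing theorem which we prove here.

The paper is organized as follows. Section \ref{fun} contains the result on
finite unipotent groups. In section \ref{lat1} we introduce $V$ and treat the
unramified case. Sections \ref{lat2} and \ref{lat3} deal with characteristic
$p$, first with Hecke lattices and then with arbitrary $\Theta$. They use only
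the generalities at the beginning of section \ref{lat1}.

\section{Functions on unipotent groups}
\label{fun}

Let $\kb$ be an algebraic closure of $k$. For $n\ge1$ let $U=U_n$ be the group
of unipotent lower triangular matrices in $\GL_n(\Fq)$. For
$J\subset\{1,\ldots,n-1\}$ let $U_J\subset U$ be the subgroup of block diagonal
matrices, where $i$ and $i+1$ belong to the same block if and only if $i\in J$.
Put
$$C_i(n)=\bigoplus_{|J|=i}{\rm Map}(U/U_J,\kb)\qquad(0\le i\le n-1).$$
A function on $U/U_J$ is also a function on $U/U_{J-\{j\}}$ for each $j\in J$.
The alternating sums of these inclusions make $C_{\bullet}(n)$ a complex. To
study its exactness we need the homology of $U$ with certain coefficients.

For $m\ge1$ let $\Mat_m$ be the multiplicative monoid of $m\times m$-matrices
over $\Fq$. By a $\Mat_m$-module we mean a finite dimensional representation of
this monoid over $\kb$. Put $Y=\Fq^m$, and $Y_{\sigma}=Y\otimes_{\Fq,\sigma}\kb$
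for an embedding $\sigma:\Fq\to\kb$.

\bigskip
{\bf Definition:} A $\Mat_m$-module is {\it of type $(r,l)$} if each of its
composition factors occurs in a product
\begin{equation}\label{prod}
\Sym^{a_1}(Y_{\sigma_1})\otimes\cdots\otimes\Sym^{a_s}(Y_{\sigma_s})
\end{equation}
with $0\le s\le r$, all $a_i\ge1$, and $\sum_ia_i\le l$. (For $s=0$ this is the
module $\kb$ on which every matrix acts as the identity.)
\bigskip

The property passes to subquotients and extensions, and types add under tensor
products.

\begin{lem}\label{ss}
If $\sum_ia_i<p$ then the $\Mat_m$-module (\ref{prod}) is semisimple.
\end{lem}

{\sc Proof:} Collect the factors belonging to the same embedding. A polynomial
representation of the algebraic group $\GL_m$ of degree less than $p$ is a
direct sum of simple ones (\cite{green}, section 2.6), and their highest
weights are $p$-restricted. By density, the summands are stable under all
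matrices. So (\ref{prod}) is a direct sum of modules
$\bigotimes_{\sigma}E_{\sigma}$, where $E_{\sigma}$ is a simple $p$-restricted
representation pulled back along $\sigma$. By Steinberg's theorems \cite{stei}
such a product is simple already under ${\rm SL}_m(\Fq)$.\fin

We identify $Y=\Fq^m$ with the normal subgroup of $U_{m+1}$ formed by the
matrices $\left(\begin{smallmatrix}1&0\\y&1\end{smallmatrix}\right)$. For a
$\Mat_{m+1}$-module $E$ the homology $H_b(Y,E)$ is a $\Mat_m$-module: a matrix
$g$ acts on $Y$ by $y\mapsto gy$ and on $E$ by ${\rm diag}(1,g)$.

\begin{lem}\label{step}
(a) $H_b(Y,\kb)$ is of type $(b,b)$.

(b) Let $E$ be a product (\ref{prod}), formed for $\Mat_{m+1}$, with
$1\le s\le r$ and $\sum_ia_i\le l<p$. Then $H_b(Y,E)$ is of type
$(r+b-1,l+b)$.
\end{lem}

{\sc Proof:} Write $\Fq^{m+1}=\Fq y_0\oplus Y$. It is enough to prove:

{\it Claim: For $0\le a<p$ and $E=\Sym^a(\kb y_0\oplus Y_{\sigma})$, the module
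$H_b(Y,E)$ is of type $(b,a+b)$.}

Indeed, statement (a) is the case $a=0$. For (b), filter the product of the
last $s-1$ factors by the degree in $Y$. On the graded pieces $Y$ acts
trivially, and as $\Mat_m$-modules they are of type $(r-1,l-a_1)$. So (b)
follows from the claim for the first factor. All constructions in the following
three steps are $\Mat_m$-equivariant.

{\it Step 1.} Put
${\mathfrak y}=Y\otimes_{{\mathbb F}_p}\kb=\bigoplus_{\tau}Y_{\tau}$ and
$S=\Sym({\mathfrak y})$. Let ${\mathfrak y}'\subset S$ be the space of $p$-th
powers of elements of ${\mathfrak y}$; as a $\Mat_m$-module it is isomorphic
with ${\mathfrak y}$. The graded ring of $\kb[Y]$ for the powers of the
augmentation ideal is $\overline{S}=S/{\mathfrak y}'S$. Filter $E$ by the
degree in $Y_{\sigma}$. For $f\in\Sym^i(Y_{\sigma})$ and $y\in Y$, with image
$y_{\sigma}$ in $Y_{\sigma}$, the leading term of $(y-1)(y_0^{a-i}f)$ is
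$(a-i)y_0^{a-i-1}y_{\sigma}f$. As $a<p$, the graded module of $E$ is therefore
isomorphic with
$$\overline{E}=\Sym(Y_{\sigma})/\Sym^{>a}(Y_{\sigma}),$$
where the $Y_{\tau}$ with $\tau\ne\sigma$ act by zero. The induced filtration on
the bar complex shows that all composition factors of $H_b(Y,E)$ occur in
$\Tor_b^{\overline{S}}(\kb,\overline{E})$.

{\it Step 2.} By the K\"unneth formula,
$$\Tor_b^S(\kb,\overline{E})=\bigoplus_{c=0}^b
\Tor_c^{\Sym(Y_{\sigma})}(\kb,\overline{E})\otimes
{\textstyle\bigwedge}^{b-c}\Big(\bigoplus_{\tau\ne\sigma}Y_{\tau}\Big).$$
The first factor is computed by the Koszul complex with terms
$\bigwedge^cY_{\sigma}\otimes\Sym^i(Y_{\sigma})$, truncated to $i\le a$. The
untruncated complex is exact in each total degree $c+i>0$. Hence the first
factor is $\kb$ for $c=0$, and it embeds into
$\bigwedge^{c-1}Y_{\sigma}\otimes\Sym^{a+1}(Y_{\sigma})$ for $c\ge1$. In both
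cases it is of type $(c,a+c)$. Thus $\Tor_b^S(\kb,\overline{E})$ is of type
$(b,a+b)$.

{\it Step 3.} A basis of ${\mathfrak y}'$ is a regular sequence in $S$ which
kills $\overline{E}$. The change of rings spectral sequence therefore reads
$$E^2_{i,j}=\Tor_i^{\overline{S}}(\kb,\overline{E})\otimes
{\textstyle\bigwedge}^j{\mathfrak y}'\ \Longrightarrow\
\Tor_{i+j}^S(\kb,\overline{E}).$$
A composition factor of $E^2_{b,0}$ occurs either in
$\Tor_b^S(\kb,\overline{E})$ or in some $E^2_{b-j-1,j}$ with $j\ge1$. By step 2
and induction on $b$, all these modules are of type $(b,a+b)$. Together with
step 1 this proves the claim.\fin

For $0\le i\le n-1$ let $\epsilon_i={\rm diag}(1,\ldots,1,0,\ldots,0)\in\Mat_n$
have rank $i$. Let $\pi_i$ be the endomorphism of $U_n$ which replaces the lower
left $(n-i)\times i$-block by zero; thus $\pi_0$ is the identity. We have
$\epsilon_iu=\pi_i(u)\epsilon_i$ for $u\in U_n$. For a $\Mat_n$-module $E$ the
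pairs $(\pi_i,\epsilon_i)$ therefore induce commuting idempotent endomorphisms
$e_i$ of $H_j(U_n,E)$. Consider the direct summands
$$P_j(n,E)=\bigcap_{i=1}^{n-1}\ker(e_i),\qquad
P^0_j(n,E)=\bigcap_{i=0}^{n-1}\ker(e_i)$$
of $H_j(U_n,E)$.

\begin{lem}\label{prim}
We have $P_j(n,\kb)=0$ if $j\le n-2$ and $j<p$.
\end{lem}

{\sc Proof:} For $n\ge2$ consider the Hochschild--Serre spectral sequence for
$Y=\Fq^{n-1}\subset U_n$. For $i\ge1$, the operator $e_i$ acts on
$H_a(U_{n-1},H_b(Y,E))$ as the operator $e_{i-1}$ belonging to the
$\Mat_{n-1}$-module $H_b(Y,E)$. We obtain a spectral sequence
\begin{equation}\label{hs}
P^0_a(n-1,H_b(Y,E))\ \Longrightarrow\ P_{a+b}(n,E).
\end{equation}

{\it Claim: If $E$ is of type $(r,l)$, if $j+r<n$ and if $j+l<p$, then
$P_j^0(n,E)=0$.}

We use induction on $n\ge1$. By the long exact homology sequence we may assume
that $E$ is simple, and then, by Lemma \ref{ss}, that $E$ is a product
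(\ref{prod}). If $s=0$ then $e_0$ is the identity and we are done. Otherwise
$r\ge1$, hence $n\ge2$. For $a+b=j$ the module $H_b(Y,E)$ is of type
$(r+b-1,l+b)$ by Lemma \ref{step}(b), and we have $a+(r+b-1)<n-1$ and
$a+(l+b)<p$. By induction and (\ref{hs}) we get $P_j(n,E)=0$, which proves the
claim.

Now take $E=\kb$ in (\ref{hs}). By Lemma \ref{step}(a) and the claim, the terms
with $a+b<n-1$ and $a+b<p$ vanish.\fin

\begin{satz}\label{exact}
If $p\ge n-1$ or $q\ge2^{n-2}$, then $H_i(C_{\bullet}(n))=0$ for all $i>0$.
\end{satz}

{\sc Proof:} We may assume $n\ge2$. In the Tits building of $\GL_n(\Fq)$
consider the chambers opposite to the one fixed by $U$, together with their
faces. They form a complex of dimension $n-2$ whose simplices of codimension $i$
are the elements of the $U/U_J$ with $|J|=i$. Its augmented cochain complex is
$C_{\bullet}(n)$. If $q\ge2^{n-2}$ it is homotopy equivalent to a wedge of
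$(n-2)$-spheres (\cite{aa}; \cite{abr}, Theorem B), and the assertion follows.

Now let $p\ge n-1$. We place $C_i(n)$ in cohomological degree $-i$ and compute
the hypercohomology of $U$ with values in $C_{\bullet}(n)$. By Shapiro's lemma,
the complex $H^j(U,C_{\bullet}(n))$ is dual to the complex with terms
$\bigoplus_{|J|=i}H_j(U_J,\kb)$ whose maps are induced by the inclusions between
the $U_J$. The composite of the $\pi_i$ with $i\notin J$ is a retraction of $U$
onto $U_J$. Hence
$$H_j(U_J,\kb)=\bigoplus_{J'\subset J}H_j(U,\kb)^{J'},$$
where $H_j(U,\kb)^{J'}$ is the subspace on which, for $1\le i\le n-1$, we have
$e_i=0$ if $i\in J'$ and $e_i=1$ if $i\notin J'$. Each
$J'\ne\{1,\ldots,n-1\}$ contributes an exact complex. It follows that
${\mathbb H}^{j-(n-1)}(U,C_{\bullet}(n))$ is dual to $P_j(n,\kb)$. By Lemma
\ref{prim} the hypercohomology vanishes in negative degrees.

Suppose that there is some $i>0$ with $H_i(C_{\bullet}(n))\ne0$, and take the
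largest one. Then ${\mathbb H}^{-i}(U,C_{\bullet}(n))=H_i(C_{\bullet}(n))^U$.
This is non-zero because $U$ is a $p$-group, a contradiction.\fin

{\bf Remark:} Some hypothesis is needed. For $n=4$ and $q=2$ the simplicial
complex in the proof is a closed surface with $32$ vertices, $96$ edges and $64$
triangles, so that $H_1(C_{\bullet}(4))\ne0$. Compare \cite{univ}, remark (5a).

\section{Lattices in principal series representations I}
\label{lat1}

Let ${\mathcal O}_F$ be the ring of integers of $F$ and $\varpi$ a uniformizer,
with $|\varpi|_F=q^{-1}$. Let ${\bf G}$ be a split connected reductive group
over ${\mathcal O}_F$, with Borel subgroup ${\bf P}={\bf T}{\bf N}$ and opposite
unipotent subgroup $\overline{\bf N}$. We write $G,P,T,N,\overline{N}$ for the
groups of $F$-points, $W$ for the Weyl group, and
$G_0={\bf G}({\mathcal O}_F)$. Let $I$ and $I_0$ be the preimages in $G_0$ of
${\bf P}(\Fq)$ and ${\bf N}(\Fq)$. Put
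$$\delta=\prod_{\alpha>0}|\alpha|_F:T\to q^{\mathbb Z}\subset K^{\times},\qquad
T_+=\{t\in T\,|\,|\alpha(t)|_F\ge1\mbox{ for all roots }\alpha>0\}.$$
For a smooth character $\Theta:T\to K^{\times}$ let $V=\Ind_P^G\Theta$ be the
space of locally constant $f:G\to K$ with $f(tng)=\Theta(t)f(g)$ for $t\in T$,
$n\in N$. We call $\Theta$ {\it tamely ramified} if it is trivial on
$T\cap I_0$, and {\it unramified} if it is trivial on $T\cap I$. For $w\in W$
put
$$\Theta^w=(w\Theta)(w\delta^{-\frac12})\delta^{\frac12};$$
the product of the last two factors takes values in $q^{\mathbb Z}$. The
condition on $\Theta$ which we consider is
\begin{equation}\label{expo}
\Theta^w(t)\in\oo\qquad\mbox{ for all }w\in W\mbox{ and all }t\in T_+.
\end{equation}
As $T_+$ contains the center of $G$, it forces the central character to be
unitary. For $\GL_{d+1}(F)$ it is the hypothesis of \cite{gk}, Theorem 4.2.

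A {\it lattice} in a $K$-vector space is a free $\oo$-submodule which spans it.
A $G$-stable lattice defines a $G$-invariant norm. We will use two standard
facts, which hold over any field of characteristic zero by extension of scalars.

\bigskip
(F1) (\cite{cas}, section 6.3.) Let $Q=HN_Q$ be a parabolic subgroup containing
$P$, with Levi factor $H\supset T$. The Jacquet module $V_{N_Q}$ has a finite
filtration, with graded pieces indexed by distinct elements $w\in W$, such that
the center of $H$ acts by $\Theta^w$ on the piece indexed by $w$. The
composition factors of $V_{\overline{N}}$ are the $\Theta^w\delta^{-1}$ for
$w\in W$.

\bigskip
(F2) (\cite{ber}, \cite{mor}.) The smooth representations generated by their
$I_0$-invariants form a direct factor of the category of smooth
representations. In particular this class is closed under subquotients. It
contains the tamely ramified principal series. The same holds for $I$ and the
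unramified principal series.
\bigskip

Let us recall why (\ref{expo}) holds if $V$ is unitary. Let $t\in T_+$ and let
$G'$ be a sufficiently small principal congruence subgroup of $G_0$. The Hecke
operator $[G'tG']$ does not increase an invariant norm, so its eigenvalues on
$V^{G'}$ are integral. The map $V^{G'}\to V_{\overline{N}}$ is surjective
(\cite{cas}, section 3.3) and transforms this operator into $\delta(t)t$. By
(F1) the latter has the eigenvalues $\Theta^w(t)$.

\bigskip
For the rest of this section let $G=\GL_{d+1}(F)$ and {\it assume that $p\ge d$
or $q\ge2^{d-1}$}. Let $X$ be the building of ${\rm PGL}_{d+1}(F)$, let $A$ be
the apartment of $T$ and $C\subset A$ the chamber fixed by $I$. Every simplex of
$X$ is $I$-conjugate to exactly one simplex of $A$. We take the vertex fixed by
$G_0$ as the origin of $A$. The roots are then linear forms on $A$, and the
vertices of $A$ are the points where all roots take integral values.

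For a chamber $D\subset A$ and a root $\alpha$, the function
$\lceil\alpha\rceil$ is constant on the interior of $D$; we call its value
$\alpha[D]$. We write $D'\le D$ if every wall separating $C$ from $D'$ also
separates $C$ from $D$. Equivalently, $\alpha[D']$ lies between $\alpha[C]$ and
$\alpha[D]$ for every $\alpha$. In this case $D'$ lies on a minimal gallery from
$C$ to $D$, so the stabilizers in $I$ satisfy $I_D\subset I_{D'}$. Putting
$$\cF_D={\rm Map}(I/I_D,\oo)$$
we therefore have $\cF_{D'}\subset\cF_D$ for $D'\le D$.

\begin{lem}\label{split}
There are $\oo$-submodules $\cB_D\subset\cF_D$ such that
$\cF_D=\bigoplus_{D'\le D}\cB_{D'}$ for all chambers $D\subset A$.
\end{lem}

{\sc Proof:} Put $\cB_C=\cF_C$. Let $D\ne C$ and assume that the $\cB_{D'}$
have been found for all $D'<D$. Let $J$ be the set of those walls of $D$ which
separate $D$ from $C$. It does not contain all walls of $D$. Hence for
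$J'\subset J$ the walls in $J'$ meet in a face of $D$. Let $D_{J'}$ be the
chamber containing this face which is closest to $C$; in the link of the face it
is opposite to $D$.

Let $D'\le D$. Then $D'\le D_{J'}$ holds if and only if all walls in $J'$
separate $D'$ from $D$. Indeed, in that case $D'$ lies in the cone opposite to
that of $D$ at the face in question, and so does $C$; thus no wall through this
face separates $C$ from $D'$. The converse is clear. Moreover, if $D'\ne D$ then
some wall of $D$ separates $D'$ from $D$, and this wall belongs to $J$. By the
induction hypothesis, the cokernel of the first map in
\begin{equation}\label{three}
\bigoplus_{|J'|=2}\cF_{D_{J'}}\longrightarrow\bigoplus_{|J'|=1}\cF_{D_{J'}}
\longrightarrow\cF_D
\end{equation}
is therefore the external direct sum $\bigoplus_{D'<D}\cB_{D'}$.

The sequence (\ref{three}) is a direct sum of isomorphic sequences indexed by
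$I/I_{D_J}$. To describe the summand for the trivial coset, consider the link in
$X$ of the face defined by $J$. It is the Tits building of a group
$\prod_j\GL_{n_j}(\Fq)$ with all $n_j\le d+1$. The set $I_{D_J}/I_D$ consists of
its chambers opposite to $D_J$, so it is a principal homogeneous space under
$\prod_jU_{n_j}$. Two of these chambers have the same image in $I/I_{D_{J'}}$ if
and only if they share their face of the type defined by $J'$. Hence, after
tensoring with $\kb$, our summand is the part in degrees $2,1,0$ of
$\bigotimes_jC_{\bullet}(n_j)$. By Theorem \ref{exact} it is exact in the
middle.

Thus $\bigoplus_{D'<D}\cB_{D'}\to\cF_D$ is a map of finite free $\oo$-modules
which is injective after tensoring with $\kb$. It is split injective, and we
take a complement of its image for $\cB_D$.\fin

Let $\cU$ be the free $\oo$-module on the vertices of $X$. For $1\le i\le d$ let
$t_i={\rm diag}(1,\ldots,1,\varpi,\ldots,\varpi)\in T_+$, with $i$ entries equal
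to $1$, and let $\tau_i$ be the Hecke operator $[G_0t_iG_0]$. The $\tau_i$
commute with one another and with $G$. The operator $\tau_i$ sends a vertex to
the sum of its neighbours of a fixed relative type. For a vertex $\nu$ of $A$,
those of these neighbours which lie in $A$ are the $\nu+\omega$, where $\omega$
runs through the $W$-orbit of a fundamental coweight $\omega_i$.

\begin{satz}\label{free}
The module $\cU$ is free over the polynomial ring
$\oo[\tau]=\oo[\tau_1,\ldots,\tau_d]$. Its submodule $\cU^I$ is free of rank
$|W|$.
\end{satz}

{\sc Proof:} Fix a point $o$ in the interior of $C$. For a vertex $\nu$ of $A$
no root vanishes on $\nu-o$. So the vertices of $A$ are partitioned into sets
$A_w$, $w\in W$, according to the Weyl chamber containing $\nu-o$; the Weyl
chamber indexed by $w$ is the one spanned by $w\omega_1,\ldots,w\omega_d$. Let
$D(\nu)$ be the chamber containing $\nu$ which is closest to $C$. It has the
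same stabilizer in $I$ as $\nu$. Hence
$$\cU=\bigoplus_{\nu}\oo[I\nu]=
\bigoplus_{w\in W}\bigoplus_{\nu\in A_w}\cF_{D(\nu)}.$$

Step 1: {\it For a chamber $D\subset A$ and $w\in W$, the set
$\{\nu\in A_w\,|\,D\le D(\nu)\}$ is either empty or of the form
$\nu_{w,D}+\sum_i{\mathbb Z}_{\ge0}\,w\omega_i$.}

Let $\Psi$ be the set of roots which are positive on the Weyl chamber indexed by
$w$. For $\nu\in A_w$ and $\alpha\in\Psi$ we have
$\alpha[D(\nu)]=\alpha(\nu)\ge\alpha[C]$. Thus $D\le D(\nu)$ means
\begin{equation}\label{ineq}
\alpha[C]\le\alpha[D]\le\alpha(\nu)\qquad\mbox{ for all }\alpha\in\Psi.
\end{equation}
The inequalities on the left do not involve $\nu$; suppose that they hold. If
$x$ is an interior point of $D$, those on the right say $\alpha(\nu-x)\ge0$. So
it suffices to impose them for the simple roots of $\Psi$, and they imply
$\nu\in A_w$. We take for $\nu_{w,D}$ the vertex at which every simple root
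$\alpha$ of $\Psi$ has the value $\alpha[D]$.

Step 2: Put $\|x\|=\sum_{\alpha>0}|\alpha(x)|$ for $x\in A$. We filter $\cU$
increasingly by giving $\oo[I\nu]$ the degree $\|\nu-o\|$, and we give $\tau_i$
the degree $\|\omega_i\|$. {\it Then $\cU$ is a filtered $\oo[\tau]$-module. On
the summand $\cF_{D(\nu)}$ of ${\rm gr}\,\cU$, for $\nu\in A_w$, the operator
$\tau_i$ is the inclusion into $\cF_{D(\nu+w\omega_i)}$.}

As every edge of $X$ is $I$-conjugate to an edge of $A$, the operator $\tau_i$
maps $\oo[I\nu]$ into the sum of the $\oo[I(\nu+\omega)]$ with
$\omega\in W\omega_i$. We have $\|\nu+\omega-o\|\le\|\nu-o\|+\|\omega_i\|$.
Equality holds precisely if $\omega$ lies in the closure of the Weyl chamber of
$\nu-o$, that is, if $\omega=w\omega_i$. Put $\nu'=\nu+w\omega_i\in A_w$. By
(\ref{ineq}) we have $D(\nu)\le D(\nu')$, so the stabilizer of $\nu'$ in $I$
fixes $\nu$. The edges joining $I\nu$ to $I\nu'$ are the $I$-translates of
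$\{\nu,\nu'\}$. Hence, for $g\in I$, the only neighbour of $g\nu'$ in $I\nu$ is
$g\nu$. This proves the assertion.

Step 3: By Lemma \ref{split} and the first two steps,
$${\rm gr}\,\cU\cong\bigoplus_{(w,D)}\cB_D\otimes_{\oo}\oo[\tau],$$
where $(w,D)$ runs through the pairs for which the set in step 1 is non-empty.
So ${\rm gr}\,\cU$ has a homogeneous basis over $\oo[\tau]$. Only finitely many
degrees occur below any given bound, so this basis lifts to a basis of $\cU$.
The submodule $\cU^I$ is the sum of the modules $\cB_C\subset\cF_{D(\nu)}$ of
constant functions. Its graded module is the sum of the $|W|$ terms with $D=C$,
and the same argument applies.\fin

\begin{kor}\label{unram}
Let $F$ be arbitrary, let $G=\GL_{d+1}(F)$, and assume $p\ge d$ or
$q\ge2^{d-1}$. Suppose that $\Theta$ is unramified and that $V$ is generated by
$V^{G_0}$ (for example, that $V$ is irreducible). Then $V$ is unitary if and
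only if (\ref{expo}) holds.
\end{kor}

{\sc Proof:} Assume (\ref{expo}). After enlarging $K$ and twisting by an
unramified unitary character of $G$, we may assume that the center acts
trivially. By the Iwasawa decomposition, $\tau_i$ acts on the line $V^{G_0}$ by
$$c_i=\sum_{t}\delta^{\frac12}(t_i)\delta^{-\frac12}(t)\Theta(t),$$
where $t$ runs through the $W$-orbit of $t_i$. Each summand is one of the
$\Theta^w(t_i)$, so $c_i\in\oo$. By Theorem \ref{free}, the $G$-module
$\Lambda=\cU/\sum_i(\tau_i-c_i)\cU$ is free over $\oo$. Since taking
$I$-invariants is exact over $K$, the same theorem gives
$\dim_K(\Lambda\otimes K)^I=|W|=\dim_KV^I$. A generator of $V^{G_0}$ defines a
surjection $\Lambda\otimes K\to V$. Its kernel has no non-zero $I$-invariants,
hence vanishes by (F2). So $\Lambda$ is a $G$-stable lattice in $V$.\fin

\section{Lattices in principal series representations II}
\label{lat2}

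From now on $F=\Fq((\varpi))$, and ${\bf G}$ is any split connected reductive
group over $\Fq$. There is no restriction on $q$. Put
$${\mathcal O}^-=\Fq[\varpi^{-1}],\qquad G^-={\bf G}({\mathcal O}^-).$$
Reduction modulo $\varpi^{-1}$ is a homomorphism $G^-\to{\bf G}(\Fq)$. Let
$\Gamma_1$ be its kernel and $\Gamma$ the preimage of $\overline{\bf N}(\Fq)$.
These are discrete subgroups of $G$.

Let $\cM=\oo[G/I_0]$ and $\cH=\cH(G,I_0)={\rm End}_{\oo[G]}(\cM)^{\rm op}$. For
$w\in G$ the element $T_w\in\cH$ acts on $\cM$ from the right by
$$(gI_0)T_w=\sum_{x\in I_0wI_0/I_0}gxI_0.$$
For a smooth representation $V$, the space $V^{I_0}={\rm Hom}_G(\cM,V)$ is a
left $\cH$-module.

Let $\widetilde{W}$ be the group of $\Fq[\varpi^{\pm1}]$-points of the
normalizer of ${\bf T}$, and $\overline{T}={\bf T}(\Fq)$. Then
$\widetilde{W}/\overline{T}$ is the extended affine Weyl group; let $\ell$
denote its length function. The $T_w$ for $w\in\widetilde{W}$ form an
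$\oo$-basis of $\cH$, and $T_{ww'}=T_wT_{w'}$ if $\ell(ww')=\ell(w)+\ell(w')$,
see \cite{vighecke}. The Birkhoff decomposition (\cite{fal}; \cite{hny},
section 1) states that
\begin{equation}\label{birk}
G=\coprod_{w\in\widetilde{W}/\overline{T}}\Gamma wI.
\end{equation}
The module of coinvariants $\cM_{\Gamma}=\oo[\Gamma\backslash G/I_0]$ is a right
$\cH$-module. We write $[g]$ for the class of $gI_0$ in it.

\begin{lem}\label{rankone}
The map $\cH\to\cM_{\Gamma}$, $h\mapsto[1]h$, is bijective.
\end{lem}

{\sc Proof:} We first show that the $[w]$ for $w\in\widetilde{W}$ form a basis
of $\cM_{\Gamma}$. In view of (\ref{birk}) and $I=\overline{T}I_0$ we must check
that $wt\in\Gamma wI_0$, with $t\in\overline{T}$, implies $t=1$. Write
$wt=\gamma wx$ with $\gamma\in\Gamma$ and $x\in I_0$. Then
$\gamma=wtx^{-1}w^{-1}$ lies in $\Gamma\cap wIw^{-1}$. This group is discrete
and compact, hence finite. It is a $p$-group, because $\Gamma$ lies in a
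pro-$p$-subgroup of ${\bf G}(\Fq[[\varpi^{-1}]])$. Therefore $tx^{-1}\in I_0$,
and $t=1$.

An affine root $a=(\alpha,m)$ defines the finite group
$U_a=\{x_{\alpha}(c\varpi^m)\,|\,c\in\Fq\}$, where $x_{\alpha}$ parametrizes the
root subgroup of $\alpha$. We have $U_a\subset I_0$ if $a$ is positive and
$U_a\subset\Gamma$ if $a$ is negative, and $wU_aw^{-1}=U_{w(a)}$ for
$w\in\widetilde{W}$. Let $a$ be simple. There is a homomorphism
${\rm SL}_2(\Fq)\to G$ taking the upper and lower unipotent subgroups to $U_a$
and $U_{-a}$. Let $s\in\widetilde{W}$ be the image of
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Then
$$[w]T_s=\sum_{u\in U_a}[wus].$$
If $\ell(ws)<\ell(w)$ then $w(a)$ is negative, and each summand equals $[ws]$.
If $\ell(ws)>\ell(w)$ then $w(-a)$ is negative. For $u\ne1$ a computation in
${\rm SL}_2(\Fq)$ gives $us\in U_{-a}t_uU_a$ with $t_u\in\overline{T}$, so that
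$[wus]=[wt_u]$. Altogether,
$$[w]T_s=\left\{\begin{array}{l@{\quad:\quad}l}
[ws]+\sum_{u\ne1}[wt_u]&\ell(ws)>\ell(w)\\
q\,[ws]&\ell(ws)<\ell(w).\end{array}\right.$$
If $\ell(w)=0$ then $w$ normalizes $I_0$, and $[1]T_w=[w]$. Induction on
$\ell(w)$ now gives
$$[1]T_w\in[w]+\sum_{\ell(w')<\ell(w)}{\mathbb Z}\,[w']$$
for all $w\in\widetilde{W}$. So the $[1]T_w$ form a basis of $\cM_{\Gamma}$.\fin

\begin{kor}\label{retract}
For every left $\cH$-module $L$ the composite
$$L\longrightarrow\cM\otimes_{\cH}L\longrightarrow(\cM\otimes_{\cH}L)_{\Gamma},$$
in which the first map is $x\mapsto I_0\otimes x$, is bijective.
\end{kor}

{\sc Proof:} We have $(\cM\otimes_{\cH}L)_{\Gamma}=\cM_{\Gamma}\otimes_{\cH}L$.
Apply Lemma \ref{rankone}.\fin

\begin{satz}\label{main}
Let $F$ have characteristic $p$. Let $V$ be an admissible smooth representation
of $G$ over $K$ which is generated by $V^{I_0}$, for example a tamely ramified
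principal series representation.

(a) The map $V^{I_0}\to V_{\Gamma}$ is bijective.

(b) Let $L$ be an $\cH$-stable lattice in $V^{I_0}$. Then $\Lambda=\oo[G].L$ is
a $G$-stable lattice in $V$. We have $\Lambda^{I_0}=L$, and
$L\otimes_{\oo}k\to\Lambda\otimes_{\oo}k$ is injective.

(c) $V$ is unitary if and only if it is locally unitary.
\end{satz}

{\sc Proof:} (a) The map $\cM\otimes_{\cH}V^{I_0}\to V$ is surjective. It is
bijective on $I_0$-invariants, since $\cM^{I_0}=\cH$ and since averaging over
$I_0$ is defined over $K$. By (F2) it is bijective. Now apply Corollary
\ref{retract} to $V^{I_0}$.

(b) Let $\lambda:V\to V^{I_0}$ be the projection onto $V_{\Gamma}$ followed by
the inverse of the map in (a). It is the identity on $V^{I_0}$. As $\Lambda$ is
the image of $\cM\otimes_{\cH}L$, Corollary \ref{retract} gives
$\lambda(\Lambda)=L$. It follows that $\Lambda^{I_0}=L$ and that $L$ is a direct
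summand of the $\oo$-module $\Lambda$. The latter gives the injectivity after
tensoring with $k$.

Clearly $\Lambda$ spans $V$; it remains to show that it is free. Let $|.|_L$ be
the norm on $V^{I_0}$ defined by $L$, and put
\begin{equation}\label{norm}
\|v\|=\sup_{g\in G}|\lambda(gv)|_L\qquad(v\in V).
\end{equation}
This is at most $1$ on $\Lambda$, hence it is a finite $G$-invariant seminorm on
$V$. Its kernel is a subrepresentation on which $\lambda$ vanishes. So the
kernel has no non-zero $I_0$-invariants, and by (F2) it is zero. Thus
(\ref{norm}) is a norm. Let $G_m$ for $m\ge1$ be the principal congruence
subgroups of $G_0$. Then $\Lambda\cap V^{G_m}$ is bounded in the finite
dimensional space $V^{G_m}$, hence finite free over $\oo$. It is a direct
summand of $\Lambda\cap V^{G_{m+1}}$, the quotient being torsion free. So the
union $\Lambda$ of these modules is free.

(c) The unit ball of an invariant norm meets $V^{I_0}$ in an $\cH$-stable
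lattice. The converse follows from (b).\fin

{\bf Remarks:} (1) For $G=\GL_{d+1}(F)$ we may take for $L$ any of the
$\cH$-stable lattices $L_{\nabla}$ of \cite{gk}. The explicit module
$L_{\nabla}\otimes_{\oo}k$ described there thus lies in the $I_0$-invariants of
the reduction of a $G$-stable lattice in $V$.

(2) Corollary \ref{retract} also applies to torsion modules. Every
$\cH\otimes_{\oo}k$-module $L$, in particular every module of $W$-type in the
sense of \cite{gk}, embeds into the $I_0$-invariants of the smooth
$k$-representation $\cM\otimes_{\cH}L$, whether or not it lifts to
characteristic zero.

\section{Lattices in principal series representations III}
\label{lat3}

We keep the setting of section \ref{lat2} and now allow $\Theta$ to be wildly
ramified. In place of the Hecke algebra we use condition (\ref{expo}) directly.
The next proposition will be applied both to a single representation and to a
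family, so we state it over more general rings.

\begin{pro}\label{bound}
Let $R$ be an integral domain containing $K$, let $\Theta:T\to R^{\times}$ be a
smooth character, and let $R_0\subset R$ be a subring containing $\Theta^w(t)$
for all $w\in W$ and $t\in T_+$. Let $V'$ be a subquotient of the $R[G]$-module
$\Ind_P^G\Theta$. Then for each $v\in V'$ the image of $R_0[G].v$ in
$V'_{\Gamma_1}$ is a finitely generated $R_0$-module.
\end{pro}

{\sc Proof:} For a cocharacter $\mu$ of ${\bf T}$ put
$t_{\mu}=\mu(\varpi^{-1})$; this lies in $T_+$ if $\mu$ is dominant. We write
$\langle v\rangle$ for the class of $v$ in $V'_{\Gamma_1}$. By (\ref{birk}), $G$
is the union of the $G^-t_{\mu}G_0$ with $\mu$ dominant. The orbit $G_0v$ is
finite, and $G^-$ acts on $V'_{\Gamma_1}$ through the finite group
$G^-/\Gamma_1$. So it is enough to show that, for each $v$, the
$\langle t_{\mu}v\rangle$ with $\mu$ dominant span a finitely generated
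$R_0$-module.

Let $\alpha$ be a simple root. Let $N_{\alpha}\subset N$ be the unipotent
radical of the maximal parabolic subgroup whose Levi factor has all simple roots
except $\alpha$.

{\it Claim: Let $n\in N_{\alpha}$ and $v'\in V'$. There is a constant $c$ such
that $\langle t_{\mu}nv'\rangle=\langle t_{\mu}v'\rangle$ for all dominant $\mu$
with $\alpha(\mu)\ge c$.}

From $F=\varpi^{-1}{\mathcal O}^-\oplus{\mathcal O}_F$ we get, by induction
along a central series,
$$N_{\alpha}=(N_{\alpha}\cap\Gamma_1)(N_{\alpha}\cap G_0).$$
Write $t_{\mu}nt_{\mu}^{-1}=\gamma n_0$ accordingly. Then
$t_{\mu}n=\gamma t_{\mu}(t_{\mu}^{-1}n_0t_{\mu})$. Every root $\beta$ occurring
in $N_{\alpha}$ satisfies $\beta(\mu)\ge\alpha(\mu)$. Hence
$t_{\mu}^{-1}(N_{\alpha}\cap G_0)t_{\mu}$ fixes $v'$ once $\alpha(\mu)$ is large
enough. This proves the claim.

Choose a cocharacter $\omega$ with $\alpha(\omega)>0$ on which all other simple
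roots vanish, and put
$$f(Z)=\prod_{w\in W}(Z-\Theta^w(t_{\omega}))\in R_0[Z].$$
By (F1), applied over the fraction field of $R$, and by the exactness of the
Jacquet functor, $f(t_{\omega})$ kills $V'_{N_{\alpha}}$. So $f(t_{\omega})v$ is
a finite sum of elements $nv'-v'$ as in the claim. It follows that
$\langle t_{\mu}f(t_{\omega})v\rangle=0$ for all dominant $\mu$ with
$\alpha(\mu)$ large enough. As $f$ is monic, there is therefore a constant
$c_{\alpha}$ with the following property. If $\mu$ is dominant and
$\alpha(\mu)\ge c_{\alpha}$, then the $\mu-j\omega$ for $1\le j\le|W|$ are
dominant, and $\langle t_{\mu}v\rangle$ is an $R_0$-linear combination of the
$\langle t_{\mu-j\omega}v\rangle$.

Consequently our module is spanned by the $\langle t_{\mu}v\rangle$ with
$0\le\alpha(\mu)<c_{\alpha}$ for all simple $\alpha$. There are only finitely
many such $\mu$ modulo central cocharacters. For central $\mu$, the element
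$t_{\mu}$ acts by the scalar $\Theta(t_{\mu})\in R_0$.\fin

\begin{pro}\label{eis}
Let $Q=HN_Q$ be a parabolic subgroup containing $P$, with Levi factor
$H\supset T$. Let $\rho$ be a subquotient of a smooth principal series
representation of $H$ over $K$, and suppose $\rho_{\Gamma_1\cap H}\ne0$. Then
$(\Ind_Q^G\rho)_{\Gamma_1}\ne0$.
\end{pro}

{\sc Proof:} {\it Step 1.} By Chevalley's theorem there are a representation $E$
of ${\bf G}$ over $\Fq$ and a vector $e\in E$ such that $Q$ is the stabilizer of
the line $Fe$. Let $\chi$ be the character by which $Q$ acts on this line. Give
$E\otimes F$ the norm defined by the lattice $E\otimes{\mathcal O}_F$, and define
$h:G\to{\mathbb Z}$ by $\|g^{-1}e\|=q^{h(g)}$. Then
$$h(xgg_0)={\rm val}(\chi(x))+h(g)\qquad\mbox{ for }x\in Q,\ g_0\in G_0.$$
For $\gamma\in\Gamma_1$, the vector $\gamma^{-1}e\in E\otimes{\mathcal O}^-$ is a
polynomial in $\varpi^{-1}$ of degree $h(\gamma)$ with constant term $e$. It
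determines the coset $(\Gamma_1\cap Q)\gamma$. Therefore $\chi$ is trivial on
$\Gamma_1\cap Q$, and on $(\Gamma_1\cap Q)\backslash\Gamma_1$ the function $h$
is non-negative, has finite fibres, and vanishes only at the trivial coset.

{\it Step 2.} Let $R$ be the localization of the polynomial ring $K[z]$ at the
ideal $(z-1)$. It is a subring of $K((z))$. Put $V'=\Ind_Q^G\rho$ and
$$\cV=\Ind_Q^G\big((\rho\otimes_KR)\otimes z^{{\rm val}\circ\chi}\big).$$
Multiplication by $z^h$ is a $G_0$-equivariant isomorphism
$V'\otimes_KR\cong\cV$, and $\cV/(z-1)\cV=V'$ as $G$-representations. Choose a
non-zero $(\Gamma_1\cap H)$-invariant linear form $\xi$ on $\rho$, extend it
$R$-linearly, and put
$${\mathcal E}(\phi)=\sum_{\gamma\in(\Gamma_1\cap Q)\backslash\Gamma_1}
\xi(\phi(\gamma))\qquad(\phi\in\cV).$$
By step 1 the series converges in $K((z))$. It defines an $R$-linear
$\Gamma_1$-invariant map ${\mathcal E}:\cV\to K((z))$. For $f\in V'$ the power
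series ${\mathcal E}(z^hf)$ has the constant term $\xi(f(1))$. So
${\mathcal E}\ne0$, and hence $\cV_{\Gamma_1}\ne0$.

{\it Step 3.} The representation $V'$ is admissible and of finite length. Lift
finitely many generators of it to $\cV$. These lifts generate $\cV$ over $R[G]$,
as one sees by applying Nakayama's lemma to the finitely generated $R$-modules
$\cV^{G'}$, for the open subgroups $G'$ of $G_0$. Moreover, $\cV$ is a
subquotient of a principal series representation over $R$. By Proposition
\ref{bound}, with $R_0=R$, the $R$-module $\cV_{\Gamma_1}$ is finitely
generated. It is non-zero, so Nakayama's lemma gives
$$V'_{\Gamma_1}=\cV_{\Gamma_1}/(z-1)\cV_{\Gamma_1}\ne0.$$
\fin

\begin{satz}\label{wild}
Let $F$ have characteristic $p$. Let $\Theta:T\to K^{\times}$ be a smooth
character satisfying (\ref{expo}), and let $V=\Ind_P^G\Theta$.

(a) If $\Theta$ is tamely ramified, then $V$ and all its subquotients are
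unitary.

(b) If $V$ is irreducible, then $V$ is unitary.

(c) If $G=\GL_{d+1}(F)$, then every irreducible subquotient of $V$ is unitary.

In particular, a principal series representation which is tamely ramified or
irreducible is unitary if and only if its inducing character satisfies
(\ref{expo}).
\end{satz}

{\sc Proof:} Let $V'$ be a subquotient of $V$. By Proposition \ref{bound}, with
$R=K$ and $R_0=\oo$, every $\Gamma_1$-invariant linear map $\lambda$ from $V'$
to a normed $K$-vector space is bounded on each $G$-orbit. It therefore defines
a $G$-invariant seminorm $v\mapsto\sup_{g\in G}|\lambda(gv)|$ on $V'$.

(a) By (F2), Theorem \ref{main}(a) applies to $V'$. Take for $\lambda$ the map
$V'\to V'_{\Gamma}\cong(V')^{I_0}$. The kernel of the seminorm has no non-zero
$I_0$-invariants, so it vanishes by (F2).

(b) If $V'$ is irreducible, then any non-zero $\lambda$ yields a norm. So it is
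enough to know that $V'_{\Gamma_1}\ne0$. For $V'=V$ this is Proposition
\ref{eis} with $Q=P$, because $\Gamma_1\cap T$ is trivial.

(c) We may enlarge $K$, since an irreducible $V'$ becomes a direct sum of
absolutely irreducible representations over a finite extension. So let $V'$ be
absolutely irreducible. Group the $d+1$ components of $\Theta$ according to
their restrictions to ${\mathcal O}_F^{\times}$, and let $H$ be the standard
Levi subgroup with one block for each group. By \cite{zel}, section 8, we have
$$V'\cong\Ind_Q^G(\psi\otimes\rho_0),$$
where $\psi$ is a smooth character of $H$ and $\rho_0$ is an irreducible
subquotient of an unramified principal series representation of $H$. The
character $\psi$ factors through the determinants of the blocks, and these are
equal to $1$ on $\Gamma_1\cap H$. Theorem \ref{main}(a), applied to $H$, gives
$(\rho_0)_{\Gamma_1\cap H}\ne0$. So $V'_{\Gamma_1}\ne0$ by Proposition
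\ref{eis}, and we conclude as in (b).

The necessity of (\ref{expo}) was recalled in section \ref{lat1}.\fin

{\bf Remarks:} (1) If $V$ is reducible and wildly ramified, the proof still
gives a non-zero $G$-invariant seminorm on $V$. We have not shown that there is
a norm.

(2) Sections \ref{lat2} and \ref{lat3} rest on the fact that ${\mathcal O}_F$
has an additive complement in $F$ which is closed under multiplication. In
characteristic zero there is no such complement, and these arguments do not
apply.

\begin{thebibliography}{99}

\bibitem{aa} H. Abels, P. Abramenko, {\it On the homotopy type of subcomplexes
of Tits buildings}, Adv. Math. {\bf 101} (1993).

\bibitem{abr} P. Abramenko, {\it Twin buildings and applications to
$S$-arithmetic groups}, Lecture Notes in Math. {\bf 1641}, Springer (1996).

\bibitem{bll} R. Bartlett, B. V. Le Hung, B. Levin (with an appendix by
A. Dotto), {\it Resolutions of spaces of crystalline representations and
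modularity}, arXiv:2604.17466.

\bibitem{bo} J. Bella\"\i che, A. Otwinowska, {\it Platitude du module universel
pour $\GL_3$ en caract\'eristique non banale}, Bull. Soc. Math. France
{\bf 131} (2003).

\bibitem{ber} J. Bernstein (r\'edig\'e par P. Deligne), {\it Le ``centre'' de
Bernstein}, in: Repr\'esentations des groupes r\'eductifs sur un corps local,
Hermann (1984).

\bibitem{bs} C. Breuil, P. Schneider, {\it First steps towards $p$-adic
Langlands functoriality}, J. Reine Angew. Math. {\bf 610} (2007).

\bibitem{six} A. Caraiani, M. Emerton, T. Gee, D. Geraghty,
V. Pa\v{s}k\=unas, S. W. Shin, {\it Patching and the $p$-adic local Langlands
correspondence}, Camb. J. Math. {\bf 4} (2016).

\bibitem{cas} W. Casselman, {\it Introduction to the theory of admissible
representations of $p$-adic reductive groups}, notes (1995).

\bibitem{dat} J.-F. Dat, {\it Repr\'esentations lisses $p$-temp\'er\'ees des
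groupes $p$-adiques}, Amer. J. Math. {\bf 131} (2009).

\bibitem{eme} M. Emerton, {\it $p$-adic $L$-functions and unitary completions of
representations of $p$-adic reductive groups}, Duke Math. J. {\bf 130} (2005).

\bibitem{fal} G. Faltings, {\it Algebraic loop groups and moduli spaces of
bundles}, J. Eur. Math. Soc. {\bf 5} (2003).

\bibitem{green} J. A. Green, {\it Polynomial representations of $\GL_n$},
Lecture Notes in Math. {\bf 830}, Springer (1980).

\bibitem{gk} E. Grosse-Kl\"onne, {\it Locally unitary principal series
representations of $\GL_{d+1}(F)$}, arXiv:1408.3372.

\bibitem{univ} E. Grosse-Kl\"onne, {\it On the universal module of $p$-adic
spherical Hecke algebras}, Amer. J. Math. {\bf 136} (2014); arXiv:1408.3369.

\bibitem{har} G. Harder, {\it Chevalley groups over function fields and
automorphic forms}, Ann. of Math. {\bf 100} (1974).

\bibitem{hny} J. Heinloth, B. C. Ng\^o, Z. Yun, {\it Kloosterman sheaves for
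reductive groups}, Ann. of Math. {\bf 177} (2013).

\bibitem{kds} D. Kazhdan, E. de Shalit, {\it Kirillov models and integral
structures in $p$-adic smooth representations of $\GL_2(F)$}, J. Algebra
{\bf 353} (2012).

\bibitem{lllm} D. Le, B. V. Le Hung, B. Levin, S. Morra, {\it Local models for
Galois deformation rings and applications}, Invent. Math. {\bf 231} (2023).

\bibitem{mor} L. Morris, {\it Level zero $G$-types}, Compositio Math.
{\bf 118} (1999).

\bibitem{ny} D. Nadler, Z. Yun, {\it Geometric Langlands correspondence for
${\rm SL}(2)$, ${\rm PGL}(2)$ over the pair of pants}, Compositio Math.
{\bf 155} (2019).

\bibitem{pyv} A. Pyvovarov, {\it Space of norms on locally algebraic
representations}, arXiv:2607.17605.

\bibitem{stei} R. Steinberg, {\it Representations of algebraic groups}, Nagoya
Math. J. {\bf 22} (1963).

\bibitem{vighecke} M.-F. Vign\'eras, {\it Pro-$p$-Iwahori Hecke ring and
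supersingular $\overline{\mathbb F}_p$-representations}, Math. Ann.
{\bf 331} (2005).

\bibitem{vig} M.-F. Vign\'eras, {\it A criterion for integral structures and
coefficient systems on the tree of ${\rm PGL}(2,F)$}, Pure Appl. Math. Q.
{\bf 4} (2008).

\bibitem{zel} A. V. Zelevinsky, {\it Induced representations of reductive
$p$-adic groups II}, Ann. Sci. \'Ecole Norm. Sup. {\bf 13} (1980).

\end{thebibliography}

\end{document}
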